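\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\baselineskip 18pt

\title{A Sharp Power Law for Time Measurement\\ in Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error with which an observer at a distance $x$ can read a clock by
means of light. Treating the light as a quantum field on the clock's static
metric, we show that diffraction and the Schwarzschild limit on the mass make the
error grow as a power of $x$, whatever the state of the signal. If the mean
frequency is not trans-Planckian, the error grows as $x^{2/3}$ for an aperture of
fixed size, and as $x^{2/5}$ when the size of the aperture also counts as an
error. An explicit light pulse attains both powers.
\end{abstract}

\newpage

In this letter we return to the Gedanken experiment of Itzhaki \cite{it}, in which
a distant observer reads a clock by looking at it. We set $\hbar=c=1$ and
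$G=l_P^2$, and write $x_c\geq l_P$ for the shortest length at which general
relativity is trusted. The minimum error found in \cite{it} is
$2\sqrt2\,l_P\sqrt{\log(x/x_c)}$. Faster growth has been argued for in related
measurements of a length or duration $x$, mostly from the spreading of a free
clock \cite{sw}. This gives $l_P\sqrt{x/R}$ for an apparatus of fixed size $R$
\cite{ac}, and $(l_P^2x)^{1/3}$ when the size is counted as an error \cite{ka,nv}.
The cube root was obtained again in \cite{gp} and, most recently, in \cite{be}.
These arguments are estimates, and their dependence on a freely moving clock has
been criticized \cite{ad}.

Three things are new here. 1) For light whose mean frequency is at most $1/x_c$ we
obtain larger powers: the error is at least $\frac23(l_P^2x_cx^2/D^2)^{1/3}$ for an
aperture of fixed radius $D$, and at least $2(l_P^2x_cx^2)^{1/5}$ when $D$ is
counted as an error. With no condition on the frequency we obtain the powers $1/2$
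and $1/3$, now for a clock that does not spread. 2) The bounds are proved, from the
assumptions (a)--(c) below, for every clock mechanism, every quantum state of the
light and every measurement on the light received. 3) All four powers are attained,
so under these assumptions none can be raised.

Several ingredients are borrowed. Transmission between two apertures, and the
difficulty of radiating multipoles with $\ell\gg\omega R$, are familiar from
classical antenna theory \cite{fr,chu}; the same counting of modes is used for
quantum signals in \cite{lgm,bo}. Hogan \cite{ho} proposed a transverse
indeterminacy $\sqrt{l_Px}$ from the diffraction of Planck waves, by asking that a
whole beam fit into a second aperture. We ask only that enough of it arrive to tell
the time, and let gravity limit how much is sent.

An event at time $t_0$ makes a clock of radius $R$ emit a signal. The observer
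collects light through an aperture of area $\pi D^2$ and announces an estimate
$\hat t$. He may own a perfect clock of his own. We distinguish three errors:

1. The accuracy $\delta$ of the reading. For every $t_0$ we require
$|\hat t-t_0|<\delta/2$ with probability at least $9/10$.

2. The size of the clock. As in \cite{it}, the place of emission is uncertain by
$2R$, and the total error is $\Delta T=\delta+2R$.

3. The size of the observer. If he is treated in the same way as the clock, the
total error is $\Delta T'=\delta+2R+2D$.

\noindent
We take both $R$ and $D$ between $x_c$ and $x$. A smaller clock is a special case of
one with $R=x_c$, and treating it so changes the errors by at most $2x_c$.

In classical physics all three errors can be made small together, because an
arbitrarily faint signal can be read. Light, however, comes in photons. A clock
holds at most $R/2G\omega$ photons of frequency $\omega$, and diffraction lets a
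fraction of order $(RD\omega/x)^2$ through the aperture. If one photon is to arrive
we expect $R^3D^2\omega\gtrsim l_P^2x^2$. This estimate ignores superdirective
sources, nonclassical light and long signals, and we must show that none of them
evades it. Our assumptions are the following.

(a) The metric is fixed, static, spherically symmetric, regular and without a
horizon,
\begin{equation}
ds^2=N^2\left(-dt^2+d\rho^2+w^2d\Sigma^2\right),\qquad w=r/N ,
\end{equation}
where $d\Sigma^2$ is the unit sphere and $\rho$ is the light travel time from the
centre. The clock lies in $\rho\leq R$, and outside it the metric is
Schwarzschild's with mass $M$. The mass function $m(r)$ and $dN/dr$ are nonnegative,
as they are for matter with nonnegative density and pressure. Then $N\leq1$ and
$dw/d\rho=\sqrt{1-2Gm/r}\,(1-d\log N/d\log r)\leq1$, so
\begin{equation}\label{geo}
r\leq w\leq\rho,\qquad M\leq R/2l_P^2 .
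\end{equation}

(b) The signal is the quantized Maxwell field on this metric. Each electric or
magnetic multipole $j$, of order $\ell\geq1$, is a canonical pair
$\phi_j(\rho),\pi_j(\rho)$ with free equations
\begin{equation}\label{free}
\dot\phi=\pi,\qquad\dot\pi=-A\phi,\qquad
A=\omega^2=-\frac{d^2}{d\rho^2}+\frac{\ell(\ell+1)}{w^2}.
\end{equation}
Counting time from the event, the field is in its vacuum at $t=0$. For
$0\leq t\leq\tau$ it interacts with the clock in any way at all, but
eq.(\ref{free}) continues to hold for $\rho>R$. Afterwards the field is free. The
mean of the normal ordered free field energy never exceeds $M$.

(c) The observer, at $r=x$, may make any measurement, lasting any time, on the
photons that enter his aperture. Let $u_\omega$ be the real modes of $A$, normalized
to $\delta(\omega-\omega')$, and let $\theta_j(\omega)$ be the phase of their
outgoing part at $r=x$. A photon with amplitudes $\alpha_j(\omega)$ crosses that
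sphere with amplitude $\sum_je^{i\theta_j}\alpha_j{\bf Y}_j({\bf n})$, where the
${\bf Y}_j$ are real orthonormal tangential vector harmonics. The projector $P$
multiplies this amplitude by the indicator function of a cap that covers the
fraction $s=D^2/4x^2$ of the sphere. The observer has the Fock space over the range
of $P$. The lower bounds will hold for arbitrary phases $\theta_j$.

Let $\Psi$ be the state of the field and the clock, purified if necessary. For a
one-photon operator $O$, let $\langle O\rangle$ be the mean of the sum of $O$ over
all emitted photons. We define
\begin{equation}\label{lam}
E=\langle\omega\rangle,\qquad\Omega=\frac{\langle\omega^2\rangle}{E},\qquad
\Lambda=28+4\log\frac{x}{l_P}+4\log\Big(1+\frac{\tau}{l_P}\Big).
\end{equation}
Thus $E\leq M$ is the energy of the signal and $\Omega$ is its mean frequency,
weighted by energy. The duration of the signal will enter only through $\Lambda$.

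We first ask how much light the observer needs. Since $P$ commutes with $\omega$,
delaying the event by $\delta$ has the same effect on his photons as the unitary
operator $U=\exp(i\delta\sum_k\omega_kP_k)$, where $k$ labels photons. The outcome
$\hat t<t_0+\delta/2$ has probability at least $9/10$ in the state $\Psi$ and at
most $1/10$ in $U\Psi$. Probabilities in these two states differ by at most
$(1-|(\Psi,U\Psi)|^2)^{1/2}$ \cite{he}, so $|(\Psi,U\Psi)|\leq3/5$. We now argue in
the manner of Margolus and Levitin \cite{ml}. The operators $\omega_kP_k$ commute,
and $1-\cos\sum y_k\leq\sum\min(2,y_k)$ for $y_k\geq0$. Therefore
\begin{equation}\label{need}
\langle qP\rangle\geq1-{\rm Re}\,(\Psi,U\Psi)\geq\frac25,\qquad
q=\min(2,\omega\delta).
\end{equation}

Next we ask which multipoles the clock can emit. Put $\mu=\ell+\frac32$ and let $Q$
project on the modes with $\mu\geq\Lambda$ and $\omega R\leq\mu/4$. We shall show
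that
\begin{equation}\label{tail}
\langle Q\rangle<5\times10^{-5}.
\end{equation}
Use units in which $R=1$, fix one multipole with $\mu\geq\Lambda$, and put
$\kappa=\mu/4\geq7$. Let $I$ be the indicator function of $0\leq\rho\leq2$.

By eq.(\ref{geo}) the potential in $A$ is at least $\ell(\ell+1)/\rho^2$. By the
Trotter formula the kernel of $e^{-\sigma A}$ is then bounded by the corresponding
kernel in flat space. With $z=\rho^2/2\sigma$, and the Bessel function inequality
$I_{\mu-1}(z)\leq e^z(z/2)^{\mu-1}/\Gamma(\mu)$, this gives
\begin{equation}
e^{-\sigma A}(\rho,\rho)\leq\frac{\rho}{2\sigma}e^{-z}I_{\mu-1}(z)
\leq\frac{\rho}{2\sigma\Gamma(\mu)}\Big(\frac{\rho^2}{4\sigma}\Big)^{\mu-1}.
\end{equation}
The integral of the right side over $[0,2]$ is $\sigma^{-\mu}/\Gamma(\mu+1)$. Let
$\nu(k)={\rm Tr}\,[I\,\Theta(k-\omega)I]$, with $\Theta$ the step function. Using
$\Theta(k-\omega)\leq e^{\sigma(k^2-A)}$ at $\sigma=\mu/k^2$, and
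$\Gamma(\mu+1)\geq(\mu/e)^\mu$, we get $\nu(k)\leq(ek/\mu)^{2\mu}$. An integration
by parts now gives
\begin{equation}\label{S}
S\equiv\frac12\int_0^\kappa\frac{d\nu(k)}{k}\leq\frac1\kappa\Big(\frac e4\Big)^{2\mu}.
\end{equation}

The modes in $Q$ are thus exponentially small near the clock, and the clock could
compensate only by producing large fields. Its energy forbids this. Write
$\phi(h)=\int h\phi\,d\rho$ for complex $h$, and likewise $\pi(h)$. The operator
$b(h)=[\phi(\omega^{1/2}h)+i\pi(\omega^{-1/2}h)]/\sqrt2$ annihilates a photon. By
the Schwarz inequality and assumption (b), at any time
$\|b(h)\Psi\|^2\leq M\|\omega^{-1/2}h\|^2$, while
$\|b(h)^\dagger\Psi\|^2=\|b(h)\Psi\|^2+\|h\|^2$. Hence
\begin{equation}
\|\phi(h)\Psi\|^2\leq2M\|\omega^{-1}h\|^2+\|\omega^{-1/2}h\|^2,\quad
\|\pi(h)\Psi\|^2\leq2M\|h\|^2+\|\omega^{1/2}h\|^2 .
\end{equation}
Since $A\geq4/\rho^2$, and so $A^{-1}\leq\rho^2/4$, any $h$ supported in $[0,2]$
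obeys $\|\omega^{-1}h\|\leq\|h\|\leq\|\omega h\|$. For such $h$,
\begin{equation}\label{field}
\|\phi(h)\Psi\|\leq B\|h\|,\qquad\|\pi(h)\Psi\|\leq B\|\omega h\|,\qquad B^2=1+2M .
\end{equation}

Choose an orthonormal basis $v_i$ of the modes with $\omega\leq\kappa$, each with
frequencies bounded away from zero. In the Heisenberg picture define
\begin{equation}
g_i(t)=(2\omega)^{-1/2}e^{i\omega(t-\tau)}v_i,\qquad
X_i(t)=\phi(\omega g_i)+i\pi(g_i).
\end{equation}
We write $\|y\|_\Sigma^2=\sum_i\|y_i\|^2$ and drop the index $i$. Each $X(t)$ is an
annihilation operator, so $X(0)\Psi=0$, and $\|X(\tau)\Psi\|_\Sigma^2$ is the mean
number of photons emitted in these modes. The definition of $S$ gives
$\|I\omega^ag\|_\Sigma\leq\kappa^a\sqrt S$ for $a=0,1,2$. For a real Lipschitz
function $\zeta$ supported in $[0,2]$, integration by parts gives
$\|\omega\zeta g\|^2={\rm Re}\,(\zeta^2g,Ag)+\|\zeta'g\|^2$, and therefore
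\begin{equation}\label{ims}
\|\omega\zeta g\|_\Sigma^2\leq\left(\kappa^2\max\zeta^2+\max\zeta'^2\right)S .
\end{equation}

Let $\chi$ equal $1$ on $[0,1]$, $\cos^2\frac\pi2(\rho-1)$ on $[1,2]$, and $0$
beyond. Split $X=X^{in}+X^{out}$, with $X^{in}=\phi(\chi\omega g)+i\pi(\chi g)$.
The operator $X^{out}$ involves only fields outside the clock. Whatever happens
inside, eq.(\ref{free}) therefore gives
\begin{equation}
\dot X^{out}=-i\phi(\chi''g+2\chi'g')=-i\phi\left(2(\chi'g)'-\chi''g\right).
\end{equation}
We apply eqs.(\ref{field}) and (\ref{ims}) with $\zeta=\chi$ and $\zeta=\chi'$,
using $\|y'\|\leq\|\omega y\|$, $|\chi'|\leq\pi/2$, $|\chi''|\leq\pi^2/2$ and
$\kappa\geq7$:
\begin{align}
\|X^{in}\Psi\|_\Sigma&\leq B\Big(\kappa+\sqrt{\kappa^2+\pi^2/4}\Big)\sqrt S
\leq2.1\,B\kappa\sqrt S,\\
\|\dot X^{out}\Psi\|_\Sigma&\leq B\Big(\pi\sqrt{\kappa^2+\pi^2}+\pi^2/2\Big)\sqrt S
\leq4.2\,B\kappa\sqrt S .
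\end{align}
Since $X(\tau)=X(0)+X^{in}(\tau)-X^{in}(0)+\int_0^\tau\dot X^{out}dt$, it follows
that $\|X(\tau)\Psi\|_\Sigma^2\leq25B^2(1+\tau)^2\kappa^2S$. There are fewer than
$4\mu$ multipoles of order $\ell$, and $\mu^2(e/4)^{2\mu}\leq0.39\,e^{-\mu/2}$ for
$\mu\geq28$. Summing over multipoles with eq.(\ref{S}), and restoring $R$,
\begin{equation}
\langle Q\rangle\leq25\,(1+2MR)(1+\tau/R)^2\,e^{-\Lambda/2}\leq50\,e^{-14},
\end{equation}
where the last step uses eqs.(\ref{geo}), (\ref{lam}) and $l_P\leq R\leq x$. This
proves eq.(\ref{tail}).

The remaining multipoles cannot be focused well. At a given frequency, $1-Q$ keeps
only orders $\ell\leq L$ with $L+\frac32<\max(\Lambda,4\omega R)$. By the addition
theorem the trace of $P$ over these $2L(L+2)$ harmonics is $2L(L+2)s$. A positive
operator is bounded by its trace, and $P\leq1$, so
\begin{equation}\label{focus}
(1-Q)P(1-Q)\leq2s\Lambda^2+\min(1,32sR^2\omega^2).
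\end{equation}
The quantity $\langle O^\dagger O\rangle^{1/2}$ obeys the triangle inequality in
$O$. Applying it to $P\sqrt q=P\sqrt q\,(1-Q)+P\sqrt q\,Q$, with eqs.(\ref{need})
and (\ref{tail}), we find
$\langle q(1-Q)P(1-Q)\rangle\geq(\sqrt{0.4}-0.01)^2>\frac13$. We use
$q\leq\omega\delta$ on the first term of eq.(\ref{focus}) and $q\leq2$ on the
second:
\begin{equation}\label{both}
\frac13<\frac{\Lambda^2D^2E\,\delta}{2x^2}
+2\left\langle\min\Big(1,\frac{8R^2D^2\omega^2}{x^2}\Big)\right\rangle .
\end{equation}
With $\min(1,y)\leq y$ and $E\leq R/2l_P^2$ this becomes our main inequality,
\begin{equation}\label{main}
l_P^2\,x^2\leq RD^2\left(24R^2\Omega+\Lambda^2\delta\right).
\end{equation}
Notice that eq.(\ref{main}) does not depend on counting sizes as errors. It says
that a given clock and a given aperture have a finite range, beyond which accuracy
$\delta$ is impossible.

Suppose $\Omega\leq1/x_c$, so that the typical wavelength of the signal lies where
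the theory is trusted. Since $R\leq\Delta T/2$ and $R\delta\leq\Delta T^2/8$,
\begin{equation}
\frac{l_P^2x^2}{D^2}\leq\frac{3\Delta T^3}{x_c}+\frac{\Lambda^2\Delta T^2}{8}.
\end{equation}
For $x\geq2\Lambda^3x_cD/l_P$ this excludes $\Delta T<\Lambda^2x_c$. The right side
is then at most $25\Delta T^3/8x_c$, and
\begin{equation}\label{r1}
\Delta T\geq\frac23\left(\frac{l_P^2\,x_c\,x^2}{D^2}\right)^{1/3}.
\end{equation}
If the observer's size is counted, the inequality of the means gives
$R^3D^2\leq108\,(\Delta T'/10)^5$ and $RD^2\delta\leq\Delta T'^4/512$, so
\begin{equation}
l_P^2x^2\leq0.026\,\Delta T'^5/x_c+0.002\,\Lambda^2\Delta T'^4 .
\end{equation}
For $x\geq\Lambda^5x_c^2/l_P$ this excludes $\Delta T'<\Lambda^2x_c$. The right side
is then less than $\Delta T'^5/32x_c$, and
\begin{equation}\label{r2}
\Delta T'\geq2\left(l_P^2\,x_c\,x^2\right)^{1/5}.
\end{equation}
Take $x=1$\,m and $x_c=l_P$. The condition on $x$ holds even if $\tau$ is the age of
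the universe, and eq.(\ref{r2}) gives about $9\times10^{-30}$\,s. The cube root law
gives $2\times10^{-32}$\,s and the bound of \cite{it} about $10^{-42}$\,s.

Suppose instead that $\Omega$ is unrestricted. Using $\min(1,y)\leq\sqrt y$ in
eq.(\ref{both}) we get
\begin{equation}
l_P^2\,x\leq9R^2D+\Lambda^2RD^2\delta/x .
\end{equation}
For $x\geq\Lambda^2D$ the right side is at most $\frac{19}8D\Delta T^2$. Also,
$R^2D\leq\Delta T'^3/54$, so it is at most $(\frac16+\frac1{512})\Delta T'^3$ unless
$\Delta T'>x/\Lambda^2$. In either case
\begin{equation}\label{r3}
\Delta T\geq0.6\,l_P\sqrt{x/D}\quad(x\geq\Lambda^2D),\qquad
\Delta T'\geq1.8\,(l_P^2x)^{1/3}\quad(x\geq3\Lambda^3l_P).
\end{equation}

We now construct a signal that attains these bounds up to constant factors. Take any
metric of type (a) with $M>0$ and with its matter in $\rho<R/2$, and scale it with
$R$, so that $GM/R$ is fixed. Set $R=1$ again. We use magnetic multipoles with
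$\ell\leq L=\lfloor\epsilon\omega_0\rfloor$, where $\epsilon$ is small and the
carrier frequency $\omega_0$ is large. For $\rho\geq\frac12$ the potential
$V=\ell(\ell+1)/w^2$ obeys
$|d^aV/d\rho^a|\leq C\epsilon^2\omega_0^2\rho^{-2-a}$, $a=0,1,2$. For
$|\omega-\omega_0|\leq K$, with $K\geq1$ fixed, put $p=\sqrt{\omega^2-V}$ and
$W_\omega(\rho)=\int_1^\rho p\,d\rho$. The WKB approximation has relative error
bounded by a constant times $\int|p^{-1/2}(p^{-1/2})''|d\rho$ when this integral is
small \cite{ol}, and here it is $O(1/\omega_0)$. Thus, for some phase $\gamma$,
\begin{equation}\label{wkb}
u_\omega=\frac{e^{i\gamma}f+e^{-i\gamma}\bar f}{\sqrt{2\pi}},\qquad
f=\sqrt{\omega/p}\;e^{iW_\omega}\left(1+O(1/\omega_0)\right).
\end{equation}
Since $\partial p/\partial\omega=1+O(\epsilon^2/\rho^2)$, we also have
$W_\omega-W_{\omega_0}=(\omega-\omega_0)(\rho-1)+O(K\epsilon^2)$. Both estimates are
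uniform in $\ell\leq L$ and $\rho\geq\frac12$.

Let $\rho_x$ be the observer's position, let $\xi$ be a smooth function of unit norm
supported in $(\frac12,1)$, and put
$F_\ell=\xi(\rho)\exp i[W_{\omega_0}(\rho)-W_{\omega_0}(\rho_x)]$. In
$\int u_\omega F_\ell\,d\rho$ the term with $f$ oscillates rapidly and is
$O(1/\omega_0)$. The phase $\theta$ is that of $e^{i\gamma}f(\rho_x)$, so the term
with $\bar f$ gives
\begin{equation}\label{beta}
e^{i\theta}\!\int u_\omega F_\ell\,d\rho=\beta(\omega)+O\Big(K\epsilon^2+\frac1{\omega_0}\Big),
\quad\beta=\int\frac{\xi(\rho)\,e^{i(\omega-\omega_0)(\rho_x-\rho)}}{\sqrt{2\pi}}\,d\rho .
\end{equation}
The left side and $\beta$ both have unit norm as functions of $\omega$; we extend
amplitudes by zero to $\omega<0$. Choose $K$ so that the band contains nearly all the
norm of $\beta$, then $\epsilon$ small, then $\omega_0$ large. The two functions are
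then as close in norm as we wish, uniformly in $\ell$ and $x$.

A classical current acting for an instant inside $\rho<1$ creates the coherent state
with $\phi=\sqrt{2/\omega_0}\,{\rm Re}\,F_\ell$ and
$\pi=\sqrt{2\omega_0}\,{\rm Im}\,F_\ell$. Its amplitude is
$\alpha_\ell=y^{1/2}{\rm Re}\,F_\ell+iy^{-1/2}{\rm Im}\,F_\ell$, where
$y=\omega/\omega_0$. Differentiation shows that $h=(y^2-1)F_\ell$ has norm
$O(1/\omega_0)$. It is supported in $[0,1]$, so $\|\omega^{-1/2}h\|\leq\|h\|$. The
inequalities
\begin{equation}
|y^{\pm1/2}-1|\leq y^{-1/2}|y^2-1|,\qquad y\,|y^{\pm1/2}-1|\leq|y^2-1|
\end{equation}
then show that $\|\alpha_\ell-F_\ell\|$ and $\|(y-1)\alpha_\ell\|$ tend to zero as
$\omega_0\to\infty$. We can therefore fix $\epsilon$ so that
$\|e^{i\theta}\alpha_\ell-\beta\|\leq1/60$ for all large $\omega_0$.

It remains to aim the pulse. Let ${\bf n}_0$ be the centre of the cap and ${\bf e}$ a
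unit tangent vector there. Give multipole $j$ the amplitude
$\sqrt{n_0}\,c_j\alpha_\ell$, where $c_j={\bf e}\cdot{\bf Y}_j({\bf n}_0)/\sqrt Z$
and $Z=L(L+2)/8\pi$. The addition theorem gives $\sum c_j^2=1$, so
$E=n_0\omega_0(1+o(1))$ and $\Omega=\omega_0(1+o(1))$. The function
${\bf e}\cdot\sum c_j{\bf Y}_j$ is a polynomial of degree at most $L$ on the sphere,
and its modulus has the maximum $\sqrt Z$ at ${\bf n}_0$. By Bernstein's inequality
its slope is at most $L\sqrt Z$. The cap has angular radius at most $2D/x$, so the
function is at least $\sqrt Z/2$ on the whole cap if $4LD\leq x$.

Choose $n_0sL(L+2)=32$. The leading term $\sqrt{n_0}\,\beta\sum c_j{\bf Y}_j$ then
has squared norm at least $n_0\pi sZ=4$ in the aperture. Its time profile
$e^{-i\omega_0t}\xi(\rho_x-t)$ lies in a known window of length $\frac12$. By the
trace bound used for eq.(\ref{focus}), the remainder has squared norm at most
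$32/60^2<0.01$ in the aperture. The observer records the first arrival time of a
photon. Counts in a coherent state are Poissonian, here with mean at least
$(2-0.1)^2$ inside the window and at most $0.01$ outside it. The first count thus
falls in the window with probability greater than $0.96$.

Restoring $R$, we have reached $\delta=R/2$ with an energy
$E\leq Cx^2/R^2D^2\omega_0$. This is as small a fraction of $M$ as we like, and the
construction is valid, whenever
\begin{equation}\label{suff}
R^3D^2\omega_0\geq C_1l_P^2x^2,\qquad\omega_0R\geq C_2,\qquad
4\epsilon\,\omega_0RD\leq x ,
\end{equation}
for suitable constants $C_1,C_2$. Take $\omega_0=1/2x_c$, so that
$\Omega\leq1/x_c$, and equality in the first condition. Then
$(\omega_0RD/x)^2=C_1l_P^2/2x_cR$, and the other two conditions hold as soon as
$R/x_c$ is large. Keeping $D$ fixed attains eq.(\ref{r1}), and setting $D=R$ attains
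eq.(\ref{r2}). Taking $\omega_0=x/4\epsilon RD$ instead, with $x/D$ large, attains
both parts of eq.(\ref{r3}). In particular the condition on $\Omega$ cannot be
dropped from eqs.(\ref{r1}) and (\ref{r2}).

Finally, these results are statements about the model (a)--(c), and the numerical
constants are not optimal. Signals other than light are not covered, nor is a
resonant antenna whose effective area exceeds $\pi D^2$. We have also left out the
recoil of the clock and the fluctuations of the metric, which were the source of the
logarithm in \cite{it}. For the pulse that attains eq.(\ref{r2}), the estimate of
\cite{it} with $\Delta E\sim\omega_0\sqrt{n_0}$ gives a delay uncertainty of at most
the order of $l_P\sqrt{R/x_c}\,\log(x/R)$, far smaller than $R$. At large distances,
then, the dominant obstacle to reading a small clock appears to be that it cannot
send enough light without being a black hole.

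\end{document}
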